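\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\WADD}{\mathrm{WADD}}
\newcommand{\CADD}{\mathrm{CADD}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{The Optimal Delay of Differentially Private\\ Change Detection up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quickest detection of a change between two known distributions with a common support when the alarm time must be $\epsilon$-differentially private. For every such pair and every $\epsilon>0$, we determine the minimax delay at average run length $\gamma$ up to an additive constant. Let $\Delta\in(0,\infty]$ be the range of the log-likelihood ratio. If $\epsilon>\Delta$, privacy adds only $O(1)$ to the classical delay. If $\epsilon<\Delta$, the optimal delay is $(\log\gamma+\frac12\log\log\gamma)/I_\epsilon+O(1)$, where $I_\epsilon$ is the post-change mean of a clipped log-likelihood ratio. If $\epsilon=\Delta$, the second-order term is an explicit function of the probability near the extremes of the log-likelihood ratio. The upper bounds come from a recursive procedure, the debited CUSUM, which subtracts from its statistic the stopping hazard it has just used and needs no threshold noise. Our results answer a question of Xie and Zhang on the information-theoretic limit, and reduce the leading constant in their delay bound for every $\epsilon<2\Delta$.
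\end{abstract}

\section{Introduction}

In sequential change detection, an observer monitors a stream whose distribution may change at an unknown time. The aim is to raise an alarm soon after the change while keeping the average run length (ARL) to a false alarm above a level $\gamma$. Without further constraints, the smallest worst-case average detection delay (WADD) is $(\log\gamma)/I_0+O(1)$, where $I_0$ is the Kullback--Leibler divergence of the post-change law from the pre-change law. When the observations are personal records, the alarm time itself reveals information about them. It is then natural to require that it be differentially private (DP) \cite{dwork06}.

Xie and Zhang \cite{xz} formulated this problem and proposed the DP-CUSUM procedure, which perturbs the CUSUM statistic and its threshold with Laplace noise. For a log-likelihood ratio (LLR) of finite range $\Delta$, they proved
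\begin{equation}\label{eq:xz}
\text{delay}\le \frac{\log\gamma}{hI_0}+O(\sqrt{\log\gamma}),\qquad h=\min\Big\{\frac{\epsilon}{2\Delta},1\Big\}.
\end{equation}
For an unbounded LLR they relaxed the privacy requirement and assumed sub-Gaussian tails. They left open the information-theoretic limit for $\epsilon<2\Delta$.

In this article we determine that limit, under pure $\epsilon$-DP and with no boundedness or moment assumption. The optimal delay is
\begin{equation}\label{eq:main}
D^*(\gamma)=O(1)+
\begin{cases}
(\log\gamma)/I_0, & \epsilon>\Delta,\\
\big(\log\gamma+\log u(\log\gamma)\big)/I_0, & \epsilon=\Delta,\\
\big(\log\gamma+\tfrac12\log\log\gamma\big)/I_\epsilon, & \epsilon<\Delta\le\infty.
\end{cases}
\end{equation}
The number $I_\epsilon$ is defined in \eqref{eq:g}, and the function $u$, which satisfies $1\le u(L)\le\sqrt L$, is defined in \eqref{eq:u}. Whenever $\epsilon<2\Delta<\infty$ we have $I_\epsilon>hI_0$, and the gain is at least a factor of two when $\epsilon\le\Delta$.

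Our contributions are as follows. First, we introduce the debited CUSUM procedure, which is $\epsilon$-DP without spending any of the privacy budget on a noisy threshold. Second, we give explicit nonasymptotic ARL and WADD bounds for its simplest version, which is first-order optimal at every privacy level. Third, we prove a lower bound for all private procedures that includes the second-order term in \eqref{eq:main}. Fourth, we attain this bound up to $O(1)$ with constant memory and constant work per observation.

Section~\ref{sec:setup} sets up the problem. Section~\ref{sec:proc} presents the procedure, and Section~\ref{sec:opt} gives the matching bounds. Section~\ref{sec:ex} works out examples. The proofs are in the Appendices.

\subsection{Related Work}

The CUSUM procedure is due to Page \cite{page}. Its asymptotic and exact optimality were proved by Lorden \cite{lorden} and Moustakides \cite{mous}, and a less pessimistic delay criterion was introduced by Pollak \cite{pollak}. Private change-point detection was studied by Cummings \emph{et al.} \cite{cummings}. Both their online method and DP-CUSUM build on AboveThreshold \cite{dr}. A multi-stream version of DP-CUSUM appears in \cite{zxz}. It handles an unbounded LLR by truncation and has the same factor $h$ as \eqref{eq:xz}. The different model of local privacy is treated in \cite{by,yadav}.

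The constant $I_\epsilon$ is known from private hypothesis testing. Clipped likelihood ratios go back to Huber \cite{huber}. Canonne \emph{et al.} \cite{canonne} showed that randomized tests based on them have optimal private sample complexity up to constant factors. Azize \emph{et al.} \cite{azize} found the Bernoulli case of $I_\epsilon$ in private bandits. Jacobsen \emph{et al.} \cite{jacobsen} proved that $I_\epsilon$ is the optimal growth rate of private e-values for general distributions. Their batch construction attains this rate with a logarithmic additive loss, and their sequential construction matches their lower bound up to a constant factor. The clipped score, its variational characterization and the coupling in Lemma~\ref{lem:g} are taken from \cite{jacobsen}, which builds on the coupling method of \cite{canonne}. These testing results do not address an unknown change time. To our knowledge, the debited recursion, the optimal leading constant for private change detection, and the second-order term in \eqref{eq:main} are new.

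\section{Preliminaries and Problem Setup}\label{sec:setup}

\subsection{Sequential Change Detection with Randomized Procedures}

Let $P\ne Q$ be known laws whose densities $f_0,f_1$ are positive on the same set. Under $\Pro_\tau$ the observations are independent, with $X_1,\dots,X_\tau\sim P$ and $X_{\tau+1},X_{\tau+2},\ldots\sim Q$. Under $\Pro_\infty$ they all have law $P$. Put
\[
\ell=\log(f_1/f_0),\qquad I_0=\Exp_Q\ell\in(0,\infty],\qquad \Delta=\essup\ell-\essinf\ell\in(0,\infty].
\]
We modify $\ell$ on a null set so that it lies between its essential bounds everywhere.

A randomized procedure $T$ is described by the probabilities $\varphi_n(x_1,\dots,x_n)$ that $T=n$ on the stream $x$. We use Lorden's and Pollak's delays,
\begin{align*}
\WADD(T)&=\sup_{\tau\ge0}\,\essup\,\Exp_\tau[T-\tau\mid X_1,\dots,X_\tau,\ T>\tau],\\
\CADD(T)&=\sup_{\tau\ge0}\Exp_\tau[T-\tau\mid T>\tau].
\end{align*}
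The criterion in \cite{xz} is
\[
\WADD^\circ(T)=\sup_{\tau\ge0}\,\essup\,\Exp_\tau[(T-\tau)^+\mid X_1,\dots,X_\tau].
\]
It equals $\WADD$ for nonrandomized procedures. In general both $\CADD$ and $\WADD^\circ$ are at most $\WADD$, so our upper bounds apply to all three criteria. False alarms are controlled by
\begin{equation}\label{eq:arl}
\Exp_\infty[T]\ge\gamma
\end{equation}
or by
\begin{equation}\label{eq:fa}
\Pro_\infty(T\le n)\le \frac n{2\gamma}\quad\text{for all }n\ge1.
\end{equation}
Condition \eqref{eq:fa} implies \eqref{eq:arl}, since it gives $\Exp_\infty T\ge\int_0^{2\gamma}(1-\frac{x}{2\gamma})dx=\gamma$. Our procedures satisfy \eqref{eq:fa}.

\subsection{Differential Privacy and the Private Information Number}

\begin{definition}[\cite{xz}]
A procedure is $\epsilon$-DP if $\varphi_n(x)\le e^\epsilon\varphi_n(x')$ for every $n$ and all sequences $x,x'$ that differ in one entry.
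\end{definition}

Only the stopping time is released. Let $D^*(\gamma)$ be the infimum of $\WADD(T)$ over all $\epsilon$-DP procedures satisfying \eqref{eq:arl}. Throughout, $L=\log\gamma$. Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $f_0,f_1,\epsilon$.

\begin{remark}[Choice of criterion]\label{rem:crit}
For randomized procedures, $\WADD^\circ$ combined with \eqref{eq:arl} alone has no nontrivial lower bound. Indeed, stop at time $1$ with probability $1-p$, and otherwise run the procedure of Theorem~\ref{thm:simple} with ARL at least $\gamma/p$. This rule is $\epsilon$-DP, satisfies \eqref{eq:arl}, and has $\WADD^\circ\le1+O(p\log(\gamma/p))$, which tends to $1$ as $p\to0$. One must therefore either condition on $T>\tau$ or strengthen \eqref{eq:arl}, as \eqref{eq:fa} does. We show that both choices lead to \eqref{eq:main}. Related weaknesses of the ARL constraint are discussed in \cite{mei,whyarl}.
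\end{remark}

Define the clipped LLR and the private information number by
\begin{equation}\label{eq:g}
g=\min\{\max\{\ell,a\},a+\epsilon\},\qquad I_\epsilon=\Exp_Q\,g,
\end{equation}
where $a$ is chosen so that $\Exp_Pe^g=1$. Such an $a$ exists because $\Exp_Pe^g$ is continuous in $a$ and runs from $0$ to $\infty$. If $\Delta\le\epsilon$ we take $a=\essinf\ell$, so that $g=\ell$ and $I_\epsilon=I_0$. If $\epsilon<\Delta<\infty$, Lemma~\ref{lem:g} gives $(\epsilon/\Delta)I_0<I_\epsilon<I_0$.

\section{Proposed Debited CUSUM Procedure}\label{sec:proc}

Let $\psi(z)=\log(1+e^z)$, and let $y$ be a score function with $\sup y-\inf y\le\epsilon$. The debited CUSUM statistic with score $y$ and threshold $b$ is
\begin{equation}\label{eq:rec}
S_t=\max\{0,\,S_{t-1}-H_{t-1}\}+y(X_t),\qquad H_t=\psi(S_t-b),\qquad S_0=H_0=0.
\end{equation}
If it has not yet stopped, the procedure stops at time $t$ with probability $1-e^{-H_t}$. Equivalently, it stops when $S_t+Z_t\ge b$, where the $Z_t$ are i.i.d.\ standard logistic variables. We call $H_t$ the hazard.

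The recursion differs from the usual one only by the debit $-H_{t-1}$, which is negligible far below the threshold. Without the debit, one observation could affect the hazard at arbitrarily many later times, and a long run without an alarm would reveal it. With the debit, each unit of extra hazard caused by an observation removes one unit of its remaining influence on the statistic. Its total effect on the hazard is therefore at most $\epsilon$.

For second-order optimality we also use two such statistics together. Algorithm~\ref{alg} covers both versions.

\begin{algorithm}[h]
\caption{Debited CUSUM Procedure}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Score $y$; number of statistics $d\in\{1,2\}$; shifts $c_i$ and thresholds $b_i$ for $i\le d$.
\STATE Set $S_0^i=H_0^i=0$ for $i\le d$.
\FOR{$t=1,2,\dots$}
\STATE For $i\le d$, set $S^i_t=\max\{0,S^i_{t-1}-H^i_{t-1}\}+y(X_t)+c_i$ and $H^i_t=\psi(S_t^i-b_i)$.
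\STATE Set $H_t=d^{-1}\min_iH^i_t$.
\STATE With probability $1-e^{-H_t}$, using a fresh coin, stop and output $T=t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[DP guarantee]\label{thm:dp}
If $\sup y-\inf y\le\epsilon$, then Algorithm~\ref{alg} is $\epsilon$-DP for all shifts and thresholds.
\end{theorem}

One statistic based on the clipped LLR already has simple explicit guarantees.

\begin{theorem}[ARL and WADD]\label{thm:simple}
Take $d=1$, $y=g$, $c_1=-c$ with $0<c<I_\epsilon$, and $b_1=b>0$. Then, for all $n\ge1$,
\[
\Pro_\infty(T\le n)\le \frac{ne^{-b}}{c},\qquad \Exp_\infty[T]\ge\frac{ce^b}{2},\qquad \WADD(T)\le\frac{b+1+\epsilon}{I_\epsilon-c}.
\]
\end{theorem}

With $c=I_\epsilon/L$ and $b=\log(2\gamma/c)$, condition \eqref{eq:fa} holds and
\begin{equation}\label{eq:first}
\WADD(T)\le\frac{\log\gamma+\log\log\gamma}{I_\epsilon}+O(1).
\end{equation}
This improves the leading term of \eqref{eq:xz} for every $\epsilon<2\Delta$, and its remainder for every $\epsilon$. It also holds when $\Delta=\infty$.

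\section{Optimal Delay up to an Additive Constant}\label{sec:opt}

The second-order term depends on how much probability the score places near the two ends of its permitted range. For $\delta\ge0$ and $L\ge1$, define
\begin{equation}\label{eq:u}
\begin{aligned}
m(\delta)&=\min\{Q(g\le a+\delta),\ Q(g\ge a+\epsilon-\delta)\},\\
u(L)&=\sup\big(\{1\}\cup\{v\ge1:\ v^2\le L\,m(1/v)\}\big).
\end{aligned}
\end{equation}
Since $m$ is nondecreasing, the inequality $v^2\le Lm(1/v)$ holds for $1\le v<u(L)$ and fails for $v>u(L)$. There are three regimes.
\begin{itemize}
\item If $\epsilon>\Delta$, then $m(\delta)=0$ for $\delta<\epsilon-\Delta$, so $u$ is bounded.
\item If $\epsilon<\Delta$, then $m(0)>0$ by Lemma~\ref{lem:g}, so $\log u(L)=\frac12\log L+O(1)$.
\item If $\epsilon=\Delta$, then $m(\delta)>0$ for all $\delta>0$, so $u(L)\to\infty$.
\end{itemize}

\begin{theorem}[Lower bound]\label{thm:lower}
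There is a constant $C$ such that the following hold for all large $\gamma$ and every $\epsilon$-DP procedure $T$.
\begin{enumerate}
\item[(a)] If $T$ satisfies \eqref{eq:arl}, then $\CADD(T)\ge (L+\log u(L))/I_\epsilon-C$.
\item[(b)] If $T$ satisfies \eqref{eq:fa}, then $\WADD^\circ(T)\ge (L+\log u(L))/I_\epsilon-C$.
\end{enumerate}
\end{theorem}

Informally, the extra term arises as follows. Take a typical stream on which the procedure stops, and replace high-scoring observations by low-scoring ones, one at a time. Each replacement can lower the stopping probability by a factor of at most $e^\epsilon$, while the change-of-measure weight rises by nearly the same factor. About $u(L)$ replacements are possible before the stream becomes atypical, and each contributes a comparable amount of false alarm probability.

To attain the bound, we tune Algorithm~\ref{alg} in one of two ways. Here $C_0$ is a sufficiently large constant.

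\emph{Tuning A ($\epsilon<\Delta$).} Let $b=L+\frac12\log L+C_0$, $c=b^{-1/2}$ and $\Lambda=b/I_\epsilon$. Take
\[
d=2,\qquad y=g,\qquad (c_1,b_1)=(c,\,b+c\Lambda),\qquad (c_2,b_2)=(-c,\,b-c\Lambda).
\]
The first statistic discounts candidate changes more recent than the nominal delay $\Lambda$, and the second discounts older ones. Their minimum concentrates the false alarms on about $\sqrt L$ candidate change times.

\emph{Tuning B ($\epsilon\ge\Delta$).} If $\epsilon>\Delta$, let $\tilde g=\ell$ and $\kappa=\epsilon/\Delta$. If $\epsilon=\Delta$, let $\delta=1/(2u(L))$ and $\kappa=\epsilon/(\epsilon-\delta)$. In the latter case, let $\tilde\ell$ be $\max\{\ell,a+\delta\}$ or $\min\{\ell,a+\epsilon-\delta\}$, according as the first or the second probability attains the minimum in $m(\delta)$, and put $\tilde g=\tilde\ell-\log\Exp_Pe^{\tilde\ell}$. In both cases let $b=L-\log(\kappa-1)+C_0$ and take
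\[
d=1,\qquad y=\kappa\tilde g,\qquad (c_1,b_1)=(0,\,\kappa b).
\]

\begin{theorem}[Matching upper bound]\label{thm:upper}
For a suitable $C_0$ and all large $\gamma$, the tuned procedure is $\epsilon$-DP, satisfies \eqref{eq:fa}, and has
\[
\WADD(T)\le \frac{L+\log u(L)}{I_\epsilon}+O(1).
\]
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give our main result.

\begin{corollary}[Optimal private delay]\label{cor:main}
For every $\epsilon>0$, as $\gamma\to\infty$,
\[
D^*(\gamma)=\frac{\log\gamma+\log u(\log\gamma)}{I_\epsilon}+O(1).
\]
In particular, \eqref{eq:main} holds. The same formula gives the optimal $\CADD$ under \eqref{eq:arl}, and the optimal value of each of the three delay criteria under \eqref{eq:fa}.
\end{corollary}

Thus privacy leaves the leading term of the delay unchanged exactly when $\epsilon\ge\Delta$. It costs a bounded number of observations exactly when $\epsilon>\Delta$.

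\section{Examples}\label{sec:ex}

\subsection{Bounded LLR}

For a change from Bernoulli$(p)$ to Bernoulli$(q)$ with $p<q$, we have $\Delta=\log\frac{q(1-p)}{p(1-q)}$. If $\epsilon\le\Delta$, then $g(x)=\epsilon x-\log(1-p+pe^\epsilon)$ and $m(0)>0$. Hence
\[
D^*(\gamma)=\frac{\log\gamma+\frac12\log\log\gamma}{\epsilon q-\log(1-p+pe^\epsilon)}+O(1).
\]
For $p=0.1$, $q=0.9$ and $\epsilon=1$, the coefficient of $\log\gamma$ is about $1.35$, compared with $5$ in \eqref{eq:xz}.

For a shift of size $\mu>0$ in a unit-scale Laplace distribution, $\Delta=2\mu$. The classical leading constant is attainable if and only if $\epsilon\ge2\mu$, whereas \eqref{eq:xz} requires $\epsilon\ge4\mu$.

At the critical level, other second-order coefficients occur. If $P$ is uniform on $[0,1]$ and $f_1(x)\propto e^{\epsilon x}$, then $\Delta=\epsilon$ and $m(\delta)$ has order $\delta$. Thus $u(L)$ has order $L^{1/3}$, and $D^*(\gamma)=(\log\gamma+\frac13\log\log\gamma)/I_0+O(1)$.

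\subsection{Unbounded LLR}

For a change from $N(0,1)$ to $N(\mu,1)$, we have $\Delta=\infty$. The last line of \eqref{eq:main} applies for every $\epsilon$, with $I_\epsilon<\mu^2/2$. Logarithmic delay is therefore compatible with pure DP, but the leading constant is always larger than the classical one. The classical constant obtained in \cite[Sec.~IV]{xz} for large $\epsilon$ is possible only because the privacy requirement is relaxed there.

\section{Conclusion}

We have determined the minimax delay of $\epsilon$-DP change detection between two known distributions with a common support, up to an additive constant and at every privacy level. The optimum is attained by at most two debited CUSUM recursions. We have not identified the additive constant, and our estimates of it are not uniform in $\epsilon$. The corresponding questions for unknown post-change distributions and for multiple streams remain open.

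\appendices

\section{Useful Lemmas}

The first lemma is essentially contained in \cite{jacobsen}. We include its short proof. Let $R$ be the law with density $e^gf_0$.

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item[(i)] We have $|g|\le\epsilon$, and $\Exp_Pe^{\theta g}<1$ for $0<\theta<1$. If $\epsilon<\Delta$, then $m(0)>0$.
\item[(ii)] There is a coupling of $X\sim Q$ and $X'\sim R$ with $g(X)-g(X')=\epsilon\ind{X\ne X'}$.
\item[(iii)] We have $I_\epsilon=\KL(R\|P)+\epsilon\TV(R,Q)>0$. This is the maximum of $\Exp_Qf$ over all $f$ with $\sup f-\inf f\le\epsilon$ and $\Exp_Pe^f\le1$. If $\epsilon<\Delta$, then $I_\epsilon<I_0$. If also $\Delta<\infty$, then $I_\epsilon>(\epsilon/\Delta)I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalization forces $a\le0\le a+\epsilon$, so $|g|\le\epsilon$. The density of $R$ exceeds $f_1$ exactly on $\{\ell<a\}$, and is below $f_1$ exactly on $\{\ell>a+\epsilon\}$. If $\epsilon<\Delta$, one of these sets has positive probability. Then so does the other, because both densities integrate to one. Hence $m(0)>0$. In all cases $g$ is not a.s.\ constant, and strict Jensen's inequality completes (i).

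In a maximal coupling, $X\ne X'$ implies $\ell(X)>a+\epsilon$ and $\ell(X')<a$. This proves (ii). Taking expectations gives the identity in (iii), whose right side is positive because $P\ne Q$. For any admissible $f$, the Gibbs variational inequality gives
\[
\Exp_Qf\le\Exp_Rf+\epsilon\TV(R,Q)\le\KL(R\|P)+\epsilon\TV(R,Q).
\]
If $\epsilon<\Delta$, then $I_0-I_\epsilon=\KL(Q\|R)>0$. For the last claim, take $f=\theta\ell-\log\Exp_Pe^{\theta\ell}$ with $\theta=\epsilon/\Delta$, and note that $\Exp_Pe^{\theta\ell}<1$.
\end{proof}

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item[(i)] If $z_t\ge z_{t-1}-\psi(z_{t-1})+\xi_t$ for $s<t\le n$, then $\sum_{t=s}^n\psi(z_t)\ge z_s+\sum_{t=s+1}^n\xi_t$.
\item[(ii)] Let $\xi_t\le\epsilon$ be bounded i.i.d.\ variables with mean $\mu>0$. For $x>0$, the first $n$ with $\xi_1+\dots+\xi_n\ge x$ has mean at most $(x+\epsilon)/\mu$.
\end{enumerate}
\end{lemma}

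\begin{proof}
For (i), sum the inequalities and use $\psi(z_n)\ge z_n$. For (ii), apply Wald's identity to the passage time truncated at $n$, where the sum is at most $x+\epsilon$, and let $n\to\infty$.
\end{proof}

The next lemma produces the second-order term. Its proof uses a random chain, as in classical proofs of Littlewood--Offord inequalities.

\begin{lemma}\label{lem:anti}
Let $k,r\ge1$ be integers and let $0\le\delta\le\epsilon/4$, with $r\delta\le1$ and $16r^2\le k\,m(\delta)$. Let $Y\sim Q^k$ and $\Sigma=\sum_{i=1}^kg(Y_i)$. On an extension of the probability space there is a random variable $w\in(0,1]$ with $\Exp\log(1/w)\le3$ and the following property. For every real $s$, and every $F\ge0$ such that $F(x)\le e^\epsilon F(x')$ whenever $x,x'$ differ in one entry,
\begin{equation}\label{eq:anti}
\Exp\big[F(Y)\,w\,\ind{\Sigma\le s}\big]\le\frac{C_1e^s}{r}\,\Exp\big[F(Y)e^{-\Sigma}\big],\qquad C_1=\frac{e^2}{1-e^{-\epsilon/2}}.
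\end{equation}
\end{lemma}

\begin{proof}
Write $m=m(\delta)$. Let $Q_-$ and $Q_+$ be $Q$ conditioned on the disjoint sets $\{g\le a+\delta\}$ and $\{g\ge a+\epsilon-\delta\}$. Then $Q=mQ_-+mQ_++(1-2m)Q'$ for some law $Q'$.

Generate $Y$ as follows. Declare each position active independently with probability $2m$, and let $N$ be the number of active positions. Fill the other positions from $Q'$. Give each active position a low value from $Q_-$ and a high value from $Q_+$, and order the active positions uniformly at random. Let $x^{(j)}$ use the high value in the first $j$ active positions and the low value in the rest. Finally, draw $K\sim\mathrm{Bin}(N,1/2)$ and set $Y=x^{(K)}$. The high positions form a uniformly random subset of the active ones, so $Y\sim Q^k$.

Let $p_j=\binom Nj2^{-N}$, with $p_j=0$ for $j<0$. Define
\[
w_j=\min\Big\{1,\ \frac1{rp_j}\sum_{i=0}^{r-1}p_{j-i}\Big\}\in[1/r,1],\qquad w=w_K.
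\]
Condition on everything except $K$. Let $\Sigma_j$ be the total score of $x^{(j)}$, and put $q_j=F(x^{(j)})e^{-\Sigma_j}$. Since $\Sigma_j-\Sigma_{j-1}\ge\epsilon-2\delta$, we have $q_j\le e^{2\delta}q_{j-1}$. As $r\delta\le1$, for every $j$,
\[
\sum_ip_iq_i\ge e^{-2}q_j\sum_{i=0}^{r-1}p_{j-i}\ge e^{-2}r\,p_jw_jq_j.
\]
The $\Sigma_j$ are at least $\epsilon/2$ apart, so $\sum_je^{\Sigma_j}\ind{\Sigma_j\le s}\le e^s/(1-e^{-\epsilon/2})$. Therefore
\[
\sum_jp_jw_jq_je^{\Sigma_j}\ind{\Sigma_j\le s}\le\frac{C_1e^s}r\sum_ip_iq_i .
\]
Averaging gives \eqref{eq:anti}.

It remains to bound $\Exp\log(1/w)$. Put $K'=N-K$ and $\nu=km\ge16r^2$. Then $K\sim\mathrm{Bin}(k,m)$ and $\Exp(K-K')^2=2\nu$. On $\{K\ge\nu/2\}$ we have $K-r\ge\nu/4$ and, for $0\le i<r$,
\[
\frac{p_{K-i}}{p_K}=\prod_{l=0}^{i-1}\frac{K-l}{K'+l+1}\ge\min\Big\{1,\frac{K-r}{K'+r}\Big\}^r.
\]
Thus $\log(1/w)\le(4r/\nu)(|K-K'|+2r)$ on this event. Its complement has probability at most $4/\nu$ by Chebyshev's inequality, and there $\log(1/w)\le\log r$. Hence
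\[
\Exp\log(1/w)\le\frac{4r\sqrt{2\nu}+8r^2+4\log r}{\nu}\le\sqrt2+\frac12+\frac14<3.\qedhere
\]
\end{proof}

\section{Proofs of Main Theorems}

For Algorithm~\ref{alg}, the hazards are deterministic functions of the data, and
\begin{equation}\label{eq:phi}
\varphi_n=(1-e^{-H_n})\exp\Big(-\sum_{t<n}H_t\Big).
\end{equation}
We use two consequences of this formula. First,
\begin{equation}\label{eq:union}
\Pro_\infty(T\le n)\le n\sup_t\Exp_\infty H_t.
\end{equation}
Second, given the data and $T>\tau$, the time $T$ has the law of
\begin{equation}\label{eq:clock}
\inf\Big\{n>\tau:\ \sum_{t=\tau+1}^nH_t\ge\zeta\Big\},
\end{equation}
where $\zeta$ is an independent standard exponential variable. Also, dropping the nonnegative debits from \eqref{eq:rec} gives
\begin{equation}\label{eq:cusum}
S_t\le\max_{1\le j\le t}\ \sum_{i=t-j+1}^ty(X_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
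Let $x,x'$ differ only at time $k$, labelled so that $y(x_k')\ge y(x_k)$. Primes denote quantities computed from $x'$. Fix $i\le d$, and put $\delta_t=(S^i_t)'-S^i_t$ and $\eta_t=(H^i_t)'-H^i_t$. Both vanish for $t<k$, and $0\le\delta_k\le\epsilon$.

The functions $\psi$ and $\max\{0,\cdot\}$ are nondecreasing and $1$-Lipschitz. By induction, for $t\ge k$,
\[
0\le\eta_t\le\delta_t,\qquad 0\le\delta_{t+1}\le\delta_t-\eta_t.
\]
Hence $0\le\delta_t\le\epsilon$ for all $t$, and $\sum_t\eta_t\le\epsilon$. Concavity of $v\mapsto\log(1+v)$ gives $\psi(z+\epsilon)\le e^\epsilon\psi(z)$, so $H^i_t\le(H^i_t)'\le e^\epsilon H^i_t$.

When all arguments of a minimum increase, the minimum increases by at most the sum of their increases. With the factor $1/d$ in the definition of $H_t$, this yields
\[
H_t\le H_t'\le e^\epsilon H_t,\qquad \sum_t(H'_t-H_t)\le\epsilon.
\]
Now pass from $x$ to $x'$ in \eqref{eq:phi}. By concavity of $v\mapsto1-e^{-v}$, the first factor is multiplied by a number in $[1,e^\epsilon]$. The second factor is multiplied by a number in $[e^{-\epsilon},1]$. Thus $e^{-\epsilon}\le\varphi_n(x')/\varphi_n(x)\le e^\epsilon$.
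\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By $\psi(z)\le e^z$, inequality \eqref{eq:cusum} for the score $g-c$, and $\Exp_Pe^g=1$,
\[
\Exp_\infty H_t\le e^{-b}\sum_{j\ge1}e^{-cj}\le e^{-b}/c.
\]
Now \eqref{eq:union} gives the false alarm bound, which implies the ARL bound.

Whatever the observations up to time $\tau$, we have $S_{\tau+1}\ge g(X_{\tau+1})-c$. Lemma~\ref{lem:walk}(i), with $z_t=S_t-b$, gives
\[
\sum_{t=\tau+1}^nH_t\ge\sum_{t=\tau+1}^n\big(g(X_t)-c\big)-b.
\]
By \eqref{eq:clock}, the delay is at most the time this random walk needs to reach $b+\zeta$. Lemma~\ref{lem:walk}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\gamma$ be large, and write $u=u(L)$ and $k=\lfloor L/(4\epsilon)\rfloor$.

\smallskip\noindent\emph{Step 1: Averaging over the change time.}
We weight $\tau$ by $\Pro_\infty(T>\tau)$, as in the integral delay criterion of \cite{pt}. For an integer $N\ge1$, define
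\[
A=\sum_{\tau=0}^{N-1}\Pro_\infty(T>\tau),\qquad D=\frac1A\sum_{\tau=0}^{N-1}\Exp_\tau(T-\tau)^+,\qquad B=\sum_{n\ge1}\Pro_\infty(T=n)e^{-(n-N)^+/k}.
\]
In case (a), choose $N$ so that $A\ge\gamma/2$. Then $B/A\le2/\gamma$. Also $D\le\CADD(T)$, because $\Pro_\tau(T>\tau)=\Pro_\infty(T>\tau)$.

In case (b), choose $N=\lceil\gamma/L\rceil$. By \eqref{eq:fa}, $A\ge N(1-1/L)$. With $\zeta$ an independent standard exponential variable, $B=\Pro_\infty(T\le N+k\zeta)\le(N+k)/(2\gamma)$. So again $B/A\le2/\gamma$, and $(1-1/L)D\le\WADD^\circ(T)$.

It therefore suffices to prove that $B/A\le2/\gamma$ implies
\begin{equation}\label{eq:goal}
I_\epsilon D\ge L+\log u-C.
\end{equation}
Since $u\le\sqrt L$, we may assume $D\le2L/I_\epsilon$.

Define a probability measure $\bar\Pro$ by drawing $\tau\in\{0,\dots,N-1\}$ with probability $\Pro_\infty(T>\tau)/A$, and then using $\Pro_\tau$ conditioned on $T>\tau$. Given $\tau$, the post-change observations are still i.i.d.\ with law $Q$. Put $G_{\tau,n}=\sum_{t=\tau+1}^ng(X_t)$ and $G=G_{\tau,T}$. By Wald's identity,
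\begin{equation}\label{eq:wald}
\bar\Exp(T-\tau)=D,\qquad \bar\Exp G=I_\epsilon D.
\end{equation}

\smallskip\noindent\emph{Step 2: Two auxiliary weights.}
All auxiliary variables below are conditionally independent of $T$ given $\tau$ and the data. Set $X'_t=X_t$ for $t\le\tau$. For $t>\tau$, couple $X'_t\sim R$ with $X_t$ as in Lemma~\ref{lem:g}(ii), independently over $t$. For a sequence $x$, let $U_j(x)=\sum_{t=1}^jg(x_t)$ and
\[
v_\tau(x)=\frac{e^{-U_\tau(x)}}{\sum_{j=0}^{\tau+k}e^{-U_j(x)}}\in(0,1].
\]
This weight depends only on $x_1,\dots,x_{\tau+k}$. Its sum over at most $k$ consecutive values of $\tau$ is at most one, because each denominator contains all the numerators involved.

We claim that
\begin{equation}\label{eq:v}
\bar\Exp\log(1/v_\tau(X'))\le C.
\end{equation}
Let $\mu=\Exp_Pe^{g/2}=\Exp_Re^{-g/2}<1$. By $\log z\le2\sqrt z$ and subadditivity of the square root,
\[
\log(1/v_\tau(X'))\le2\sum_{j=0}^{\tau+k}e^{(U_\tau(X')-U_j(X'))/2}.
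\]
The terms of the sum with $j>\tau$ have total mean at most $\mu/(1-\mu)$. For $j\le\tau$, use $\ind{T>\tau}\le\ind{T>j}$ and the independence of $\{T>j\}$ from later observations. These terms have total mean at most
\[
\frac1A\sum_{\tau<N}\sum_{j\le\tau}\mu^{\tau-j}\Pro_\infty(T>j)\le\frac1{1-\mu}.
\]
This proves \eqref{eq:v}.

The second weight belongs to the block $Y=(X_{\tau+k+1},\dots,X_{\tau+2k})$. Fix $\theta\in(0,1/2]$ with $64\theta^2\le1/(8\epsilon)$. Suppose first that $u>\max\{8/\epsilon,1/\theta\}$, and set $\delta=2/u$ and $r=\lfloor\theta u\rfloor$. Then $\delta\le\epsilon/4$ and $r\delta\le1$. Moreover $(u/2)^2\le Lm(\delta)$, so
\[
16r^2\le64\theta^2Lm(\delta)\le k\,m(\delta).
\]
Let $w$ be the weight from Lemma~\ref{lem:anti}, with $(Y,w)$ independent of the variables outside the block. If instead $u\le\max\{8/\epsilon,1/\theta\}$, take $r=1$ and $w=1$, for which \eqref{eq:anti} is immediate. In either case \eqref{eq:anti} holds, and
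\begin{equation}\label{eq:w}
\log r\ge\log u-C,\qquad \bar\Exp\log(1/w)\le3.
\end{equation}

\smallskip\noindent\emph{Step 3: A private change of measure.}
Fix $\tau$, $n\ge\tau+2k$ and $s\in\mathbb R$. Condition on the variables outside the block, which determine $v_\tau(X')$. Applying \eqref{eq:anti} to $\varphi_n$ as a function of the block gives
\[
\Exp_\tau\big[\varphi_n(X)v_\tau(X')w\ind{G_{\tau,n}\le s}\big]\le\frac{C_1e^s}r\,\Exp_\tau\big[\varphi_n(X)e^{-G_{\tau,n}}v_\tau(X')\big].
\]
Each entry where $X$ and $X'$ differ changes $\varphi_n$ by a factor of at most $e^\epsilon$, and its score is lower in $X'$ by exactly $\epsilon$. Hence
\[
\varphi_n(X)e^{-G_{\tau,n}}\le\varphi_n(X')\exp\Big(-\sum_{t=\tau+1}^ng(X_t')\Big).
\]
The vector $(X'_1,\dots,X_n')$ has law $P^\tau\otimes R^{n-\tau}$, and $dP/dR=e^{-g}$. Therefore
\begin{equation}\label{eq:com}
\Exp_\tau\big[\varphi_n(X)v_\tau(X')w\ind{G_{\tau,n}\le s}\big]\le\frac{C_1e^s}r\,\Exp_\infty\big[\varphi_n(X)v_\tau(X)\big].
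\end{equation}

For fixed $n$, split the indices $0\le\tau\le\min\{N-1,n-2k\}$ into groups of $k$, starting from the largest. In group $i\ge0$ we have $n-\tau\ge(n-N)^++ik$, and the $v_\tau$ sum to at most one. So, pointwise,
\[
\sum_\tau v_\tau e^{-(n-\tau)/k}\le2e^{-(n-N)^+/k}.
\]
Define
\[
W=v_\tau(X')\,w\,e^{-(T-\tau)/k}\in(0,1],\qquad \mathcal E=\{T\ge\tau+2k\},\qquad s_0=\log(\gamma r).
\]
Multiply \eqref{eq:com} by $e^{-(n-\tau)/k}/A$ and sum over $\tau$ and $n$. For every $s$, this yields
\begin{equation}\label{eq:tail}
\bar\Exp\big[W\mathbf 1_{\mathcal E}\ind{G\le s}\big]\le\frac{2C_1e^sB}{rA}\le4C_1e^{s-s_0}.
\end{equation}

\smallskip\noindent\emph{Step 4: Removing the weights.}
Let $V=(s_0-G)^+$. Since $e^{V/2}=1+\frac12\int_0^\infty e^{x/2}\ind{G\le s_0-x}dx$, inequality \eqref{eq:tail} gives
\[
\bar\Exp\big[We^{V/2}\mathbf 1_{\mathcal E}\big]\le1+4C_1.
\]
By \eqref{eq:wald}--\eqref{eq:w} and $D/k=O(1)$, we have $\bar\Exp\log(1/W)\le C$. The inequality $V/2\le We^{V/2}+\log(1/W)$ then shows that $\bar\Exp[V\mathbf 1_{\mathcal E}]\le C$.

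On $\mathcal E^c$ we have $V\le s_0+2\epsilon k=O(L)$. Applying the DP inequality $n-\tau$ times gives $\Pro_\tau(T=n)\le e^{\epsilon(n-\tau)}\Pro_\infty(T=n)$. Hence
\[
\bar\Pro(\mathcal E^c)\le\frac{2ke^{2\epsilon k}}A\,\Pro_\infty(T\le N+2k)\le2k\sqrt\gamma\,\frac{e^2B}A=O(L\gamma^{-1/2}).
\]
Thus $\bar\Exp V\le C$, and so $I_\epsilon D=\bar\Exp G\ge s_0-C$. Together with \eqref{eq:w}, this is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In both tunings the score has range at most $\epsilon$, so privacy follows from Theorem~\ref{thm:dp}. By \eqref{eq:union}, condition \eqref{eq:fa} holds if $\Exp_\infty H_t\le1/(2\gamma)$ for all $t$.

\smallskip\noindent\emph{Step 1: False alarms under Tuning A.}
Fix $t$, and let $G_j$ be the sum of $g$ over the last $j$ observations. By \eqref{eq:cusum} and $\psi(z)\le e^z$,
\[
H_t\le e^{-b}\sum_{i,j=1}^t\min\big\{e^{G_i+c(i-\Lambda)},\ e^{G_j-c(j-\Lambda)}\big\}.
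\]
Bound each minimum by the geometric mean with weights $\theta$ and $1-\theta$, where $\theta=1/4$ if $i\ge\Lambda$ and $\theta=3/4$ otherwise. With this choice,
\[
\theta(i-\Lambda)-(1-\theta)(j-\Lambda)=(2\theta-1)(i-\Lambda)+(1-\theta)(i-j)\le-\tfrac12|i-\Lambda|+|i-j|.
\]
The observations common to $G_i$ and $G_j$ each contribute $\Exp_Pe^g=1$. Hence $\Exp_\infty e^{\theta G_i+(1-\theta)G_j}\le\rho^{|i-j|}$, where $\rho=\max\{\Exp_Pe^{g/4},\Exp_Pe^{3g/4}\}<1$. For large $\gamma$ we have $e^c\rho\le(1+\rho)/2$, so
\[
\Exp_\infty H_t\le e^{-b}\sum_{i\ge1}e^{-c|i-\Lambda|/2}\sum_{j\ge1}(e^c\rho)^{|i-j|}\le C\sqrt b\,e^{-b},
\]
with $C$ independent of $C_0$. This is at most $1/(2\gamma)$ for a suitable $C_0$ and all large $\gamma$.

\smallskip\noindent\emph{Step 2: Delay under Tuning A.}
Fix $\tau$ and any pre-change history, and condition on $T>\tau$. Now let
\[
G_n=\sum_{t=1}^ng(X_{\tau+t}),\qquad z_n^i=S^i_{\tau+n}-b_i,\qquad z_n=\min\{z_n^1,z_n^2\}.
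\]
Then $z_1^i\ge g(X_{\tau+1})+c_i-b_i$ and, for $n\ge2$,
\begin{equation}\label{eq:z}
z_n^i\ge z_{n-1}^i-\psi(z_{n-1}^i)+g(X_{\tau+n})+c_i.
\end{equation}
Since $e^{\psi(z)-z}=1+e^{-z}$, this says $e^{-z_n^i}\le e^{-g(X_{\tau+n})-c_i}(1+e^{-z^i_{n-1}})$. Iterating and taking the maximum over $i$ gives
\begin{equation}\label{eq:zbound}
e^{-z_n}\le e^{b-G_n+c|n-\Lambda|}+\sum_{j=1}^{n-1}e^{-(G_n-G_j)+c(n-j)}.
\end{equation}

Let $\beta=c\Lambda+\log(1/c)=O(\sqrt b)$, and let $\sigma$ be the first $n$ with $G_n\ge b-\beta$. Lemma~\ref{lem:walk}(ii) gives $\Exp\sigma\le(b-\beta+\epsilon)/I_\epsilon$. By Wald's second identity, $\Exp(G_\sigma-I_\epsilon\sigma)^2\le\epsilon^2\Exp\sigma$. As $|G_\sigma-b|\le\beta+\epsilon$, we obtain
\begin{equation}\label{eq:conc}
c\,\Exp|\sigma-\Lambda|\le\frac{c}{I_\epsilon}\big(\epsilon\sqrt{\Exp\sigma}+\beta+\epsilon\big)=O(1).
\end{equation}
At $n=\sigma$ we have $G_j<G_\sigma$ for $j<\sigma$. The sum in \eqref{eq:zbound} is then at most $e^{c\sigma}/c\le e^{\beta+c|\sigma-\Lambda|}$, and the first term obeys the same bound. Thus
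\[
z_\sigma\ge-\beta-c|\sigma-\Lambda|-\log2.
\]

The function $z-\psi(z)$ is increasing, so \eqref{eq:z} implies $z_n\ge z_{n-1}-\psi(z_{n-1})+g(X_{\tau+n})-c$. Also $2H_{\tau+n}=\psi(z_n)$. By Lemma~\ref{lem:walk}(i), for $n\ge\sigma$,
\[
2\sum_{t=1}^nH_{\tau+t}\ge\sum_{t=\sigma+1}^n\big(g(X_{\tau+t})-c\big)-\beta-c|\sigma-\Lambda|-\log2.
\]
Apply \eqref{eq:clock}, and then Lemma~\ref{lem:walk}(ii) to the walk restarted at $\sigma$. Using \eqref{eq:conc}, we get
\[
\WADD(T)\le\frac{b-\beta+\epsilon}{I_\epsilon}+\frac{\beta+O(1)}{I_\epsilon-c}=\frac b{I_\epsilon}+\frac{c\beta}{I_\epsilon(I_\epsilon-c)}+O(1)=\frac b{I_\epsilon}+O(1),
\]
because $c\beta=O(1)$. Here $b=L+\log u(L)+O(1)$, as required.

\smallskip\noindent\emph{Step 3: False alarms under Tuning B.}
We have $\Exp_Pe^{\tilde g}=1$, and hence $|\kappa\tilde g|\le\epsilon$. Also $\kappa$ is bounded and $\tilde g\to\ell$ uniformly as $\gamma\to\infty$. So, for large $\gamma$,
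\[
\lambda:=\Exp_Pe^{\kappa\tilde g}\ge1+(\kappa-1)\Exp_P[\tilde ge^{\tilde g}]\ge1+(\kappa-1)I_0/2.
\]
Since $z-\psi(z)<0$, we always have $S_t-H_t<b_1$. It follows that $S_t\le b_1+\epsilon$ and $H_t\le\psi(\epsilon)$.

Fix $t$. Let $G_j$ be the sum of $\tilde g$ over the last $j$ observations, continued for $j>t$ with independent copies. Let $\sigma$ be the first $j$ with $G_j>b$, and let $\sigma'=\min\{\sigma,t+1\}$. By \eqref{eq:cusum},
\[
H_t\le\psi(\epsilon)\ind{\sigma\le t}+\sum_{0\le j<\sigma'}e^{\kappa(G_j-b)}.
\]
Under $\Pro_\infty$, $e^{G_j}$ is a martingale with mean one, so $\Pro_\infty(\sigma\le t)\le e^{-b}$. Telescoping and the bound $G_{\sigma'}\le b+\epsilon/\kappa$ give
\[
(\lambda-1)\,\Exp_\infty\sum_{0\le j<\sigma'}e^{\kappa G_j}=\Exp_\infty e^{\kappa G_{\sigma'}}-1\le e^{(\kappa-1)b+\epsilon}\,\Exp_\infty e^{G_{\sigma'}}=e^{(\kappa-1)b+\epsilon}.
\]
Therefore $\Exp_\infty H_t\le Ce^{-b}/(\kappa-1)=Ce^{-C_0}/\gamma$, with $C$ independent of $C_0$. This is at most $1/(2\gamma)$ for a suitable $C_0$.

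\smallskip\noindent\emph{Step 4: Delay under Tuning B.}
The delay argument in the proof of Theorem~\ref{thm:simple} gives
\[
\WADD(T)\le\frac{\kappa b+1+\epsilon}{\kappa\,\Exp_Q\tilde g},
\]
provided $\Exp_Q\tilde g>0$. If $\epsilon>\Delta$, then $\Exp_Q\tilde g=I_0$ and $b=L+O(1)$, which proves the claim.

If $\epsilon=\Delta$, put $\eta=\ell-\tilde\ell$. For large $\gamma$ we have $|\eta|\le\delta\le1$, and $Q(\eta\ne0)\le m(\delta)$. Since $\Exp_Pe^{\tilde\ell}=\Exp_Qe^{-\eta}$,
\[
I_0-\Exp_Q\tilde g=\Exp_Q\eta+\log\Exp_Qe^{-\eta}\le\Exp_Q[e^{-\eta}-1+\eta]\le\delta^2m(\delta)<\frac1L.
\]
The last inequality holds because $1/\delta>u(L)$. Finally, $\kappa-1=\delta/(\epsilon-\delta)$, so $b=L+\log u(L)+O(1)$. Hence
\[
\WADD(T)\le\frac{b+1+\epsilon}{I_0-1/L}=\frac{L+\log u(L)}{I_0}+O(1),
\]
and $I_0=I_\epsilon$ in this regime.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dwork06} C. Dwork, F. McSherry, K. Nissim, and A. Smith, ``Calibrating noise to sensitivity in private data analysis,'' in \emph{Proc. Theory of Cryptography Conf.}, 2006.

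\bibitem{xz} L. Xie and R. Zhang, ``Sequential change detection with differential privacy,'' arXiv:2509.02768, 2025.

\bibitem{page} E. S. Page, ``Continuous inspection schemes,'' \emph{Biometrika}, vol. 41, 1954.

\bibitem{lorden} G. Lorden, ``Procedures for reacting to a change in distribution,'' \emph{Ann. Math. Statist.}, vol. 42, 1971.

\bibitem{mous} G. V. Moustakides, ``Optimal stopping times for detecting changes in distributions,'' \emph{Ann. Statist.}, vol. 14, 1986.

\bibitem{pollak} M. Pollak, ``Optimal detection of a change in distribution,'' \emph{Ann. Statist.}, vol. 13, 1985.

\bibitem{cummings} R. Cummings, S. Krehbiel, Y. Mei, R. Tuo, and W. Zhang, ``Differentially private change-point detection,'' in \emph{Proc. NeurIPS}, 2018.

\bibitem{dr} C. Dwork and A. Roth, ``The algorithmic foundations of differential privacy,'' \emph{Found. Trends Theor. Comput. Sci.}, vol. 9, 2014.

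\bibitem{zxz} L. Zhang, L. Xie, and R. Zhang, ``Sequential change detection for multiple data streams with differential privacy,'' arXiv:2604.13274, 2026.

\bibitem{by} T. Berrett and Y. Yu, ``Locally private online change point detection,'' in \emph{Proc. NeurIPS}, 2021.

\bibitem{yadav} A. K. Yadav, C. Cadir, Y. Y. Shkel, and M. Gastpar, ``Locally private parametric methods for change-point detection,'' arXiv:2602.13619, 2026.

\bibitem{huber} P. J. Huber, ``A robust version of the probability ratio test,'' \emph{Ann. Math. Statist.}, vol. 36, 1965.

\bibitem{canonne} C. L. Canonne, G. Kamath, A. McMillan, A. Smith, and J. Ullman, ``The structure of optimal private tests for simple hypotheses,'' in \emph{Proc. STOC}, 2019.

\bibitem{azize} A. Azize, Y. Wu, J. Honda, F. Orabona, S. Ito, and D. Basu, ``Optimal regret of Bernoulli bandits under global differential privacy,'' arXiv:2505.05613, 2025.

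\bibitem{jacobsen} B. Jacobsen, T. Gonzalez, G. Brown, K. Fawaz, and A. Ramdas, ``Optimal rates for differentially private hypothesis testing with e-values,'' arXiv:2605.28952, 2026.

\bibitem{mei} Y. Mei, ``Is average run length to false alarm always an informative criterion?'' \emph{Sequential Anal.}, vol. 27, 2008.

\bibitem{whyarl} ``Why ARL control (alone) can be meaningless in sequential change detection, and a fix,'' arXiv:2612.19498, 2026.

\bibitem{pt} M. Pollak and A. G. Tartakovsky, ``On optimality properties of the Shiryaev--Roberts procedure,'' arXiv:0710.5935, 2007.

\end{thebibliography}

\end{document}
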